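\documentclass[10pt, reqno]{amsart}
\usepackage[a4paper, centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\hat 1}
\numberwithin{equation}{section}

\begin{document}

\title{Hibi's conjecture for atomistic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
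Hibi conjectured in 1987 that a finite lattice is Cohen--Macaulay if it carries a homogeneous algebra with straightening laws which is a domain. We prove this for all atomistic lattices, over any field and in the stronger homotopical form. For an arbitrary lattice we prove it under a boundedness condition on the straightening relations, which we show is automatic in the atomistic case. The conjecture without this condition remains open.

The proof attaches a pencil to each atom and shows that its generic fiber again has straightening laws.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $k$ be a field and $L$ a finite poset. A homogeneous algebra with straightening laws (ASL) on $L$ is a graded $k$-algebra with generators indexed by $L$ and a basis indexed by the multichains of $L$, in which a product of incomparable generators is rewritten by means of smaller ones; see Definition \ref{def.asl}. Such an algebra degenerates flatly to the Stanley--Reisner ring of the order complex of $L$. It is therefore Cohen--Macaulay if $L$ is Cohen--Macaulay over $k$, by De Concini, Eisenbud and Procesi \cite{DEP82}. The converse is a theorem of Conca and Varbaro \cite{CV20}.

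The poset $L$ is called \emph{integral} if it carries a homogeneous ASL domain over some field. Hibi \cite{Hib87} showed that distributive lattices are integral, using the relations $xy=(x\wedge y)(x\vee y)$, and proposed the following.

\begin{conjecture}[Hibi]\label{conj.hibi}
Every integral lattice is Cohen--Macaulay.
\end{conjecture}

In geometric terms, a projective variety which degenerates by straightening laws to the order complex of a lattice should be arithmetically Cohen--Macaulay. Kalkbrener and Sturmfels \cite{KS95} proved that initial complexes of prime ideals are pure and connected in codimension one, and this applies to every integral poset. Recently, Matsushita, Miyashita and Tani \cite{MMT26} proved Conjecture \ref{conj.hibi} for lattices which are join- or meet-semidistributive. In the other direction, Hibi and Seyed Fakhari \cite{HSF26} used Hilbert functions to find modular, hence Cohen--Macaulay, lattices which are not integral.

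This paper treats \emph{atomistic} lattices, those in which every element is a join of atoms. They include the face lattices of polytopes and of all simplicial complexes other than a simplex, and the intersection lattices of subspace arrangements. In particular, their proper parts realize all homotopy types of finite complexes.

\subsection{Main results}
A finite lattice is \emph{homotopy Cohen--Macaulay} if it is graded and the order complex of each open interval $(c,d)$, $c<d$, is $(\rk d-\rk c-3)$-connected. This implies that it is Cohen--Macaulay over every field. Our first main result is proved in Section \ref{sec.atomistic}.

\begin{theorem}\label{thm.A}
Let $L$ be a finite atomistic lattice and $R$ a homogeneous ASL domain on $L$ over a field $k$. Then $L$ is homotopy Cohen--Macaulay, $R$ is Cohen--Macaulay, and $\Frac R$ is purely transcendental over $k$. In particular, Conjecture \ref{conj.hibi} holds for atomistic lattices.
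\end{theorem}

We call an ASL on a lattice \emph{bounded} if the straightening relation for $xy$ involves only elements $\leq x\vee y$. The rings that Hibi attaches to distributive lattices are bounded. Theorem \ref{thm.A} is deduced from our second main result, which combines Proposition \ref{prop.intervals} and Theorem \ref{thm.bounded} and puts no condition on the lattice.

\begin{theorem}\label{thm.B}
The conclusions of Theorem \ref{thm.A} hold for every bounded homogeneous ASL domain on a finite lattice $L$. Moreover, every interval of $L$ is integral.
\end{theorem}

The proof also yields an exchange property of $L$, see Corollary \ref{cor.exchange}. It implies that the face lattice of a simplicial complex can be integral only if the complex is a matroid. Conversely, representable matroids do give integral lattices, see Corollary \ref{cor.matroid}. It also implies that no finite projective space of dimension at least $2$ has an integral lattice of subspaces, see Corollary \ref{cor.projective}.

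\subsection{Methods}
Let $z$ be the least element of $L$ and $a$ an atom. In Section \ref{sec.pencils} we study the pencil on $\Proj R$ given by the rational function $\ph=a/z$. Its member at infinity has straightening laws on $[a,\one]$, but may be reducible. We show in Proposition \ref{prop.fiber} that the generic member, which is irreducible, has straightening laws on the same poset. This makes an induction on the rank possible.

In Section \ref{sec.bounded} we build the proper part of $L$ from a contractible subposet by adding elements one at a time, as in the homotopy complementation formula of Bj\"orner and Walker \cite{BW83}. The links that occur involve certain order ideals $P_y$ which are not intervals, comparable to the geometric semilattices of Wachs and Walker \cite{WW86}. The key point is Proposition \ref{prop.slice}: each $P_y$ carries a bounded ASL domain of the expected dimension, so that the induction applies to it as well. Finally, in Section \ref{sec.atomistic} we use the same pencils to prove that ASL domains on atomistic lattices are bounded.

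\subsection{Relationship with the general conjecture}
We do not prove Conjecture \ref{conj.hibi} in full. On a lattice which is not atomistic, an ASL domain can fail to be bounded, and then our construction of straightening laws on the generic fiber breaks down; see Remark \ref{rem.failure}. By Theorem \ref{thm.B}, the conjecture would follow if every integral lattice carried some bounded ASL domain. We do not know whether this is so.

\section{Pencils attached to atoms}\label{sec.pencils}

All posets are finite and all rings are commutative.

\subsection{Review of straightening laws}

\begin{definition}\label{def.asl}
A \emph{homogeneous ASL}, or simply an ASL, on a poset $L$ over $k$ is a graded $k$-algebra $R=\bigoplus_{n\geq 0}R_n$ with an injection $L\subset R_1$ such that:
\begin{enumerate}
\item[(A1)] the \emph{standard monomials} $x_1\cdots x_n$, with $n\geq 0$ and $x_1\leq\dots\leq x_n$ in $L$, form a $k$-basis of $R$;
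\item[(A2)] if $x,y\in L$ are incomparable, then $xy=\sum c_{uv}\,uv$ with $c_{uv}\in k$, the sum being over pairs $u\leq v$ with $u\leq x$ and $u\leq y$.
\end{enumerate}
The ASL is \emph{bounded} if in (A2) each $v$ with some $c_{uv}\neq 0$ lies below every common upper bound of $x$ and $y$.
\end{definition}

For $b\in L$ we write $W_b$ and $W_{<b}$ for the spans in $R_1$ of the elements $\leq b$ and $<b$. The \emph{support} $\supp(m)\subset L$ of $m\in R_1$ is the set of elements with non-zero coefficient in $m$.

For $f\in L$ let $I_f$ be the ideal generated by all $x\in L$ with $x\not\geq f$. It is spanned by the standard monomials having such a factor, and $R/I_f$ is an ASL on $\{x: x\geq f\}$, see \cite[Proposition 5.1]{BV88}. We will use two consequences repeatedly. First, $f$ is a non-zero divisor on $R/I_f$. Second, a linear form lies in $I_f$ if and only if its support contains no element $\geq f$.

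Fix a total order refining the order of $L$. We compare monomials of equal degree by listing their factors in increasing order and comparing the lists lexicographically. This order is compatible with multiplication, and in (A2) each $uv$ is smaller than $xy$. So (A2) alone implies that every monomial is a linear combination of standard monomials not exceeding it. The \emph{leading monomial} of a non-zero homogeneous element is the largest standard monomial in its expansion.

\begin{lemma}\label{lem.leading}
Let $x_1\leq\dots\leq x_n$ in $L$ and $m_i\in k^\times x_i+W_{<x_i}$. Then $m_1\cdots m_n$ has leading monomial $x_1\cdots x_n$.
\end{lemma}

\begin{proof}
All other monomials obtained by expanding the product are smaller, and straightening does not increase them.
\end{proof}

We will recognize ASLs by the following criterion.

\begin{lemma}\label{lem.criterion}
Let $M$ be a meet-semilattice, and $B$ a graded algebra over a field, generated by elements of degree one indexed by $M$. Assume that the standard monomials are linearly independent. Assume also that for incomparable $x,y\in M$ the product $xy$ is a linear combination of products $uv$, not necessarily standard, with $u\leq x\wedge y$. Then $B$ is an ASL on $M$. If the factors $v$ can be taken below every common upper bound of $x$ and $y$, then $B$ is bounded.
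\end{lemma}

\begin{proof}
We prove (A2) by induction on $x\wedge y$. If $u$ and $v$ are comparable, then $uv$ is standard with least factor $\leq x\wedge y$. If not, then $u\wedge v<u\leq x\wedge y$ and the induction hypothesis applies to $uv$. This proves (A2). Hence the standard monomials span $B$, and (A1) holds. Under the last assumption, a common upper bound of $x$ and $y$ is also one of $u$ and $v$, so the same induction gives boundedness.
\end{proof}

\subsection{The pencil}\label{subsec.pencil}
In the rest of this section, $R$ is an ASL domain over $k$ on a lattice $L$ with least element $z$ and greatest element $\one\neq z$. We fix an atom $a$ and put
\begin{equation}
N=\{y\in L: y\not\geq a\},\qquad \ph=a/z\in\Frac R.
\end{equation}
The element $\ph$ is transcendental over $k$, because the monomials $z^ia^j$ are standard. We have $\ph z=a$. Any other $y\in N$ is incomparable with $a$ and satisfies $a\wedge y=z$, so $ay\in zR_1$ by (A2). Thus
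\begin{equation}
\ph y\in R_1\quad\text{for all } y\in N.
\end{equation}

\begin{lemma}\label{lem.support}
Let $y\in N$ and $f\in L$.
\begin{enumerate}
\item If $f\in N$ and $f\not\leq y$, then $\ph y\in I_f$. In particular, $\supp(\ph y)\cap N\subset[z,y]$.
\item If $f\geq a$ and $\ph u\in I_f$ for all $u\leq f\wedge y$, then $\ph W_y\subset I_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $y\in I_f$, so $f\cdot\ph y=y\cdot\ph f\in I_f$. As $f$ is a non-zero divisor modulo $I_f$, we get $\ph y\in I_f$.

For (2), let $y'\leq y$. If $y'\leq f$, then $\ph y'\in I_f$ by assumption. Otherwise $y'$ and $f$ are incomparable, and $fy'=\sum c_{uv}\,uv$ with $u\leq f\wedge y$. Then $f\cdot\ph y'=\sum c_{uv}(\ph u)v\in I_f$, and we cancel $f$ again.
\end{proof}

From now on in this section we work under the following assumption.

\begin{hypothesis}\label{hyp}
For all $y\in N$ we have $\ph y\in W_{a\vee y}$.
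\end{hypothesis}

\begin{lemma}\label{lem.hyp}
Hypothesis \ref{hyp} holds for every atom $a$ if $R$ is bounded or if $L$ is atomistic.
\end{lemma}

\begin{proof}
The first case is clear, since $ay=z\cdot\ph y$ is the standard expansion of $ay$. In the second case, suppose that $v\in\supp(\ph y)$ and $v\not\leq a\vee y$. There is an atom $f\leq v$ with $f\not\leq a\vee y$. Then $f\in N$, $f\not\leq y$ and $\ph y\notin I_f$, contrary to Lemma \ref{lem.support}(1).
\end{proof}

\subsection{Horizontal and vertical elements}

\begin{definition}
An element $w\in N$ is \emph{horizontal} if $a\vee w\in\supp(\ph w)$, and \emph{vertical} otherwise. We denote by $P$ the set of horizontal elements, and put $P_y=P\cap[z,y]$ for $y\in N$.
\end{definition}

Note that $z\in P$. By Hypothesis \ref{hyp},
\begin{equation}\label{eq.horizontal}
\ph w\in k^\times(a\vee w)+W_{<a\vee w}\quad\text{for all } w\in P.
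\end{equation}

\begin{lemma}\label{lem.horizontal}
The following properties hold:
\begin{enumerate}
\item If $w\in P$, then $N\cap[z,a\vee w]=[z,w]$. Hence $a\vee w$ covers $w$, and the map $w\mapsto a\vee w$ is injective on $P$.
\item If $y$ is vertical, there are $c\in k$ and $\alpha,\beta\in W_{<y}$ with
\begin{equation}\label{eq.vertical}
\ph\cdot(y-\beta)=cy+\alpha .
\end{equation}
\item If $w\in P$ and $y\leq w$, then $y\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $f\in N$ with $f\leq a\vee w$. Then $\ph w\notin I_f$, so $f\leq w$ by Lemma \ref{lem.support}(1). In particular $a\vee w$ determines $w$. An element $f$ with $w<f\leq a\vee w$ is not in $N$, so it equals $a\vee w$.

For (2), consider the linear forms $m=\ph\cdot(y-\beta)$, with $\beta\in W_{<y}$, whose support does not contain $a\vee y$. Since $y$ is vertical, $\ph y$ is one of them. Each lies in $W_{a\vee y}$ and satisfies $\supp(m)\cap N\subset[z,y]$. So it suffices to find one which is supported in $N$.

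Suppose that $\supp(m)\setminus N$ is not empty, and let $f$ be its largest element in the total order. Then $a\leq f<a\vee y$, and therefore $f\wedge y<y$. As $m\notin I_f$, Lemma \ref{lem.support}(2) gives $u\leq f\wedge y$ with $\ph u\notin I_f$. By Hypothesis \ref{hyp} we have $\ph u\in W_{a\vee u}\subset W_f$, so $f\in\supp(\ph u)$. Subtracting a suitable multiple of $\ph u$ from $m$ removes $f$ from the support and otherwise changes only coefficients of elements $<f$. The result is again one of the forms under consideration. After finitely many such steps the support lies in $N$.

For (3), suppose that $y<w$ is vertical, and put $f=a\vee w$. Multiplying \eqref{eq.vertical} by $w$ gives
\[
(y-\beta)\cdot\ph w=(cy+\alpha)\,w .
\]
The right side is a combination of standard monomials $uw$ with $u\leq y$, and $yf$ is not among these. By \eqref{eq.horizontal}, the left side is a non-zero multiple of $yf$ plus a combination of products $uv$ with $u\leq y$, $v\leq f$ and $(u,v)\neq(y,f)$. If such a product is standard, it differs from $yf$. If not, all monomials in its standard expansion have least factor $<u\leq y$, so they differ from $yf$ too. Thus $yf$ has non-zero coefficient on the left, a contradiction.
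\end{proof}

\subsection{The generic fiber}
Let $k'=k(\ph)$, and let $R'=k'R$ be the $k'$-subalgebra of $\Frac R$ generated by $R$. Since $\ph$ is homogeneous of degree $0$, this is a graded domain with $R'_n=k'R_n$. For $b\geq a$ we write $W'_b$ and $W'_{<b}$ for the $k'$-spans of $[a,b]$ and $[a,b)$ in $R'_1$.

\begin{lemma}\label{lem.span}
The following properties hold:
\begin{enumerate}
\item Every $y\in N$ is a $k'$-linear combination of elements of $P_y$.
\item Every $w\in P$ lies in $k'^\times(a\vee w)+W'_{<a\vee w}$.
\item For $b\geq a$ we have $k'W_b=W'_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is vertical, then $(\ph-c)y=\alpha+\ph\beta$ by \eqref{eq.vertical}. So (1) follows by induction on $y$.

For (2) we use induction on $w$. By \eqref{eq.horizontal} and Lemma \ref{lem.support}(1), there is $c\in k$ with
\[
(\ph-c)w\in k^\times(a\vee w)+W'_{<a\vee w}+W_{<w}.
\]
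Every $u<w$ is horizontal and satisfies $a\vee u<a\vee w$, by Lemma \ref{lem.horizontal}. Hence $W_{<w}\subset W'_{<a\vee w}$ by induction, which proves (2). Part (3) follows from (1) and (2).
\end{proof}

\begin{proposition}\label{prop.fiber}
Under Hypothesis \ref{hyp}, the ring $R'$ is an ASL domain on $[a,\one]$ over $k'$, of dimension $\dim R-1$. If $R$ is bounded, so is $R'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.span}(3), the set $[a,\one]$ generates $R'$ over $k'$. Suppose that its standard monomials are linearly dependent. Clearing denominators, we get a relation $\sum_{i=0}^d\ph^ir_i=0$, where the $r_i$ are $k$-linear combinations of standard monomials on $[a,\one]$ and $r_d\neq 0$. Multiplying by $z^d$ gives $a^dr_d\in zR\subset I_a$. Hence $r_d\in I_a$, which is impossible because these monomials form a basis of $R/I_a$.

Let $x,y\geq a$ be incomparable, and write $xy=\sum c_{uv}\,uv$ in $R$. By Lemma \ref{lem.span}(3), each $u$ lies in $W'_{x\wedge y}$ and each $v$ lies in $W'_{\one}$. If $R$ is bounded, then each $v$ lies in $W'_{x\vee y}$. So Lemma \ref{lem.criterion} applies. The dimension is the transcendence degree of $\Frac R'=\Frac R$ over $k'$.
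\end{proof}

We call $v\geq a$ a \emph{base element} if it is not of the form $a\vee w$ with $w\in P$.

\begin{corollary}\label{cor.independent}
The standard monomials on $P$, together with the products $wv$ where $v$ is a base element and $w\in P$, $w\leq v$, are linearly independent over $k'$.
\end{corollary}

\begin{proof}
Apply Lemmas \ref{lem.leading} and \ref{lem.span}(2) in the ASL $R'$. The leading monomials of $w_1\cdots w_n$ and of $wv$ are $(a\vee w_1)\cdots(a\vee w_n)$ and $(a\vee w)v$, respectively. They are pairwise distinct by Lemma \ref{lem.horizontal}(1).
\end{proof}

\begin{remark}\label{rem.failure}
Hypothesis \ref{hyp} can fail. Let $L$ consist of $z$, two atoms $a$ and $u$, their join $g$, and one more element $f>g$. Then $k[z,a,u,g,f]/(au-zf)$ is an ASL domain on $L$ with $\ph u=f\notin W_g$. Here $k'W_g$ contains $f$, so Lemma \ref{lem.span}(3) fails as well. In a larger lattice containing such a configuration, a straightening relation for two elements with meet $g$ may acquire in $R'$ terms with no factor $\leq g$.
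\end{remark}

\section{Bounded straightening laws}\label{sec.bounded}

In this section, $R$ is a bounded ASL domain over $k$ on a lattice $L$. For $b\in L$, the subalgebra $k[W_b]$ is a bounded ASL domain on $[z,b]$, by Lemma \ref{lem.criterion}. By Lemma \ref{lem.hyp}, the results of Section \ref{sec.pencils} apply to every atom.

\subsection{Intervals and slices}

\begin{proposition}\label{prop.intervals}
The following properties hold:
\begin{enumerate}
\item The lattice $L$ is graded of rank $\dim R-1$.
\item Every interval of $L$ carries a bounded ASL domain over an extension field of $k$.
\item The field $\Frac R$ is purely transcendental over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the cardinality of $L$, for all fields at once. If $L=\{z\}$, then $R=k[z]$. Otherwise Proposition \ref{prop.fiber} and the induction hypothesis show that, for each atom $a$, all maximal chains of $[a,\one]$ have length $\dim R-2$. This gives (1). An interval either has the form $[z,b]$ or lies in $[a,\one]$ for some atom $a$, which gives (2). Finally, $\Frac R=\Frac R'$ is purely transcendental over $k(\ph)$, hence over $k$.
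\end{proof}

Fix an atom $a$ and use the notation of Section \ref{sec.pencils}. For $y\in N$, the set $P_y$ is an order ideal of $L$ by Lemma \ref{lem.horizontal}(3), and so is a meet-semilattice. Adjoining a new greatest element gives a lattice $\widehat P_y$.

\begin{proposition}\label{prop.slice}
If $y$ is vertical, then $\widehat P_y$ carries a bounded ASL domain over $k'$, and is graded of rank $\rk y$.
\end{proposition}

\begin{proof}
Let $B\subset R'$ be the $k'$-subalgebra generated by $W_y$. It is generated by $P_y$, by Lemma \ref{lem.span}(1). The standard monomials on $P_y$ are linearly independent by Corollary \ref{cor.independent}. For incomparable $w,w'\in P_y$ we have
\[
ww'=\sum c_{uv}\,uv\quad\text{with}\quad u\leq w\wedge w',\quad v\leq w\vee w'\leq y .
\]
Here $u\in P_y$, and $v$ is a $k'$-linear combination of elements of $P_v\subset P_y$. These elements lie below every common upper bound of $w$ and $w'$. By Lemma \ref{lem.criterion}, $B$ is a bounded ASL domain on $P_y$.

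Equation \eqref{eq.vertical} shows that $\ph=(cy+\alpha)/(y-\beta)$ lies in $\Frac k[W_y]$. So $\Frac B=\Frac k[W_y]$. By Proposition \ref{prop.intervals}(1), this field has transcendence degree $\rk y+1$ over $k$. Hence $\dim B=\rk y$. The polynomial ring $B[T]$, with $T$ as greatest element, is a bounded ASL domain on $\widehat P_y$ of dimension $\rk y+1$. We conclude by Proposition \ref{prop.intervals}(1).
\end{proof}

\subsection{Cohen--Macaulayness}
We identify a poset with its order complex. By convention, every complex is $(-2)$-connected, and $(-1)$-connected means non-empty. We use the following standard facts, see \cite[Sections 9--10]{Bjo95}:
\begin{enumerate}
\item[(a)] the join of a $p$-connected and a $q$-connected complex is $(p+q+2)$-connected;
\item[(b)] attaching a cone over an $(n-1)$-connected subcomplex to an $n$-connected complex gives an $n$-connected complex;
\item[(c)] order-preserving maps $f,g$ between posets with $f\leq g$ are homotopic.
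\end{enumerate}

\begin{theorem}\label{thm.bounded}
The lattice $L$ is homotopy Cohen--Macaulay, and $R$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
We first show that $\bar L=(z,\one)$ is $(r-3)$-connected, where $r=\rk\one\geq 1$. We use induction on $r$, for all bounded ASL domains over all fields. The case $r=1$ is vacuous, so let $r\geq 2$ and fix an atom $a$. Put
\[
L_0=[a,\one)\cup\{w\in P: w\neq z,\ a\vee w\neq\one\}\subset\bar L .
\]
The map $x\mapsto a\vee x$ preserves $L_0$, and $x\leq a\vee x\geq a$. So $L_0$ is contractible by (c).

Suppose first that $a\vee w=\one$ for some $w\in P$. By Lemma \ref{lem.horizontal}, the element $w$ is covered by $\one$, we have $N=P=[z,w]$, and $\bar L=L_0\cup\{w\}$. The link of $w$ is $(z,w)$, which is $(r-4)$-connected by induction. So $\bar L$ is $(r-3)$-connected by (b).

Otherwise $\bar L\setminus L_0$ is the set of vertical elements. We add them to $L_0$ one at a time, in an order of non-increasing rank. When $y$ is added, all of $(y,\one)$ is already present. The elements present below $y$ are exactly those of $P_y\setminus\{z\}$. So we attach a cone over the join
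\[
(P_y\setminus\{z\}) * (y,\one).
\]
Let $s=\rk y$, so that $1\leq s\leq r-1$. The first factor is the proper part of $\widehat P_y$. It is $(s-3)$-connected by Proposition \ref{prop.slice} and induction. The second factor is $(r-s-3)$-connected by Proposition \ref{prop.intervals}(2) and induction. By (a) the join is $(r-4)$-connected. So each step preserves $(r-3)$-connectivity by (b), and the claim follows.

By Proposition \ref{prop.intervals}(2) the claim applies to all intervals, so $L$ is homotopy Cohen--Macaulay. The links in its order complex are joins of open intervals and of a subset of $\{z,\one\}$. Hence their reduced homology vanishes below the top dimension. By Reisner's criterion \cite{Rei76}, the Stanley--Reisner ring of $L$ is Cohen--Macaulay over every field. An ASL is Cohen--Macaulay whenever this ring is \cite[Corollary 7.2]{DEP82}, so $R$ is Cohen--Macaulay.
\end{proof}

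Together with Proposition \ref{prop.intervals}, this proves Theorem \ref{thm.B}. We also record the following exchange property.

\begin{corollary}\label{cor.exchange}
Let $c,x,y\in L$ be such that $x$ covers $c$, $y>c$ and $y\not\geq x$. Then there is $w\geq c$, covered by $y$, such that $x\vee w$ covers $w$ and
\[
[c,x\vee w]=[c,w]\sqcup[x,x\vee w].
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop.intervals}(2) we may assume $c=z$, and we take $a=x$. The set $P_y$ contains an element $w$ of rank $\rk y-1$. This follows from Lemma \ref{lem.horizontal}(3) if $y$ is horizontal, and from Proposition \ref{prop.slice} if $y$ is vertical. Now apply Lemma \ref{lem.horizontal}(1).
\end{proof}

\section{Atomistic lattices}\label{sec.atomistic}

\subsection{Automatic boundedness}
We return to the setting of Section \ref{subsec.pencil}, and do not assume that $R$ is bounded.

\begin{proposition}\label{prop.closed}
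Under Hypothesis \ref{hyp}, the standard expansion of $xy$ involves only elements of $N$ whenever $x,y\in N$.
\end{proposition}

\begin{proof}
For $x,y\in N$ we have $\ph x\in R$ and $y\in I_a$, so
\begin{equation}\label{eq.NN}
\ph\,xy\in I_a .
\end{equation}

We first treat incomparable $x,y\in P$. Write the standard expansion as
\[
xy=q+\sum_{v\geq a}c_{uv}\,uv,
\]
where $q$ collects the monomials with both factors in $N$. Each $u$ in the sum lies below $x$, so it is horizontal, and $a\vee u\leq v$. By \eqref{eq.NN}, the sum $\sum c_{uv}(\ph u)v$ vanishes in $R/I_a$. By \eqref{eq.horizontal} and Lemma \ref{lem.leading}, the product $(\ph u)v$ has leading monomial $(a\vee u)v$ in this ASL. These monomials are pairwise distinct, so all the $c_{uv}$ with $v\geq a$ vanish. This proves the proposition for $x,y\in P$.

Next, let $E\subset R'_2$ be the $k'$-span of the standard monomials of degree two on $P$. We claim that
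\begin{equation}\label{eq.E}
xy\in E\quad\text{for all } x,y\in N.
\end{equation}
By Lemma \ref{lem.span}(1) we may assume $x,y\in P$, and we use induction on $x\wedge y$. If $x$ and $y$ are comparable, there is nothing to prove. Otherwise, the first step and Lemma \ref{lem.span}(1) express $xy$ as a $k'$-linear combination of products $uw$ with $u,w\in P$ and $u\leq x\wedge y$. Each of these is standard or has $u\wedge w<x\wedge y$. This proves \eqref{eq.E}.

Now let $x,y\in N$ be arbitrary. The degree two part of $I_a$ has as a basis the standard monomials $uv$ with $u\in N$. There are three kinds: $v$ lies in $N$, or $v$ is a base element, or $v=a\vee w$ with $w\in P$. In the last case $u\leq w$ by Lemma \ref{lem.horizontal}(1), and we replace $uv$ by $u\cdot\ph w$. This element lies in $I_a$ and has leading monomial $uv$, so we again obtain a basis. In the new basis,
\begin{equation}\label{eq.expansion}
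xy=q+\ph q'+\sum_{v\text{ base}}m_v\,v .
\end{equation}
Here $q$ and $q'$ are $k$-linear combinations of standard monomials on $N$ and on $P$, respectively, and $m_v$ lies in the $k$-span of $N\cap[z,v]$.

By \eqref{eq.E}, the last sum in \eqref{eq.expansion} lies in $E$. By Lemma \ref{lem.span}(1), each $m_v$ is a $k'$-linear combination of horizontal elements $\leq v$. So Corollary \ref{cor.independent} gives $m_v=0$ for all $v$. Then $\ph^2q'=\ph\cdot(xy-q)$ lies in $I_a$, by \eqref{eq.NN}. For $u\leq w$ in $P$, the products $(\ph u)(\ph w)$ have the pairwise distinct leading monomials $(a\vee u)(a\vee w)$ in $R/I_a$. Hence $q'=0$, and $xy=q$ as required.
\end{proof}

\begin{theorem}\label{thm.automatic}
Every ASL domain on an atomistic lattice is bounded.
\end{theorem}

\begin{proof}
Suppose that $v$ occurs in the standard expansion of $xy$ and that $v\not\leq x\vee y$. Choose an atom $a\leq v$ with $a\not\leq x\vee y$. For this atom we have $x,y\in N$ and $v\notin N$. As Hypothesis \ref{hyp} holds by Lemma \ref{lem.hyp}, this contradicts Proposition \ref{prop.closed}.
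\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Combine Theorems \ref{thm.automatic} and \ref{thm.B}.
\end{proof}

\subsection{Face lattices and projective spaces}
Let $\Delta$ be a simplicial complex on the vertices $1,\dots,n$ which is not a simplex. Its \emph{face lattice} consists of the faces, including $\emptyset$, and an added greatest element. It is atomistic.

\begin{corollary}\label{cor.matroid}
If the face lattice of $\Delta$ is integral, then $\Delta$ is the complex of independent sets of a matroid. Conversely, if $\Delta$ is the complex of independent sets of a matroid representable over an infinite field $k$, then its face lattice carries an ASL domain over $k$.
\end{corollary}

\begin{proof}
Assume that the face lattice is integral. By Theorem \ref{thm.automatic} the results of Section \ref{sec.bounded} apply, so $\Delta$ is pure. Let $F,G$ be facets and $i\in G\setminus F$. Apply Corollary \ref{cor.exchange} to $c=F\cap G$, $x=c\cup\{i\}$ and $y=F$. We get $w=F\setminus\{j\}$, with $j\in F\setminus G$, such that $x\vee w$ covers $w$. Since $w<F<\one$, we have $x\vee w\neq\one$. So $(F\setminus\{j\})\cup\{i\}$ is a facet. This is the basis exchange axiom for the complements of the facets, and hence $\Delta$ is a matroid.

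For the converse we use a generic translate of the variety studied by Ardila and Boocher \cite{AB16}. Represent the matroid by linear forms $\lambda_1,\dots,\lambda_n$ spanning the dual of $k^d$. Choose $c_i\in k$ such that $\kappa_C=\sum_{i\in C}a_ic_i\neq 0$ for each circuit $C$, where $\sum_{i\in C}a_i\lambda_i=0$ is its linear relation. Put $\psi_i=(\lambda_i+c_i)^{-1}$ and $\psi_S=\prod_{i\in S}\psi_i$. Then
\[
\kappa_C\,\psi_C=\sum_{i\in C}a_i\,\psi_{C\setminus\{i\}} .
\]
So every $\psi_S$ is a linear combination of the $\psi_F$ with $F\in\Delta$. Let $B$ be the domain generated over $k$ by the elements $t\psi_F$, $F\in\Delta$, where $t$ is an indeterminate of degree one. Since $\psi_F\psi_G=\psi_{F\cap G}\psi_{F\cup G}$, the generators satisfy relations of the form required in Lemma \ref{lem.criterion}.

The standard monomials of a given degree are, up to the power of $t$, distinct monomials $\prod\psi_i^{e_i}$ whose supports are faces. Suppose that they satisfy a non-trivial linear relation. Choose a term with $\sum e_i$ maximal, and extend its support to a basis $G$. The functions $y_i=\lambda_i+c_i$, $i\in G$, are coordinates on $k^d$. By the choice of the $c_i$, each $\psi_j$ with $j\notin G$ is regular at $y=0$. By maximality, no other term contributes to the coefficient of $\prod y_i^{-e_i}$ in the Laurent expansion at $y=0$, a contradiction. So $B$ is an ASL on $\Delta$ by Lemma \ref{lem.criterion}, and $B[T]$ is an ASL domain on the face lattice.
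\end{proof}

We end with a family of modular lattices which are not integral; compare the different examples in \cite{HSF26}.

\begin{corollary}\label{cor.projective}
For $n\geq 3$ and any prime power $q$, the lattice of subspaces of $\mathbb F_q^{\,n}$ is not integral.
\end{corollary}

\begin{proof}
The lattice is atomistic. If it were integral, we could apply Corollary \ref{cor.exchange} with $c=0$, with $x$ a point of the projective space, and with $y$ a line not through $x$. We would get a point $w$ on $y$ such that the line $x\vee w$ contains only two points. But every line contains $q+1\geq 3$ points.
\end{proof}

\end{document}
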